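\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\dH}{\mathrm{d}_{\mathcal H}}
\newcommand{\wfs}{\mathrm{wfs}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\bw}{\bar\omega}

\title{Persistence-Based Reconstruction by Straight-Line Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chazal and Oudot proved that a nested pair of \v Cech, Rips or witness complexes, built on a sample of a compact set $X\subset\R^d$ with positive weak feature size, recovers the homology and homotopy groups of the small offsets of $X$. The proofs known to us go through a functorial version of the nerve theorem.

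In this paper we give a short, self-contained proof, with the original hypotheses and constants. It uses two explicit maps: one sends a point of a complex to the weighted mean of its vertices, and the other spreads a point of $\R^d$ over the nearby samples. Straight-line homotopies show that these maps factor the inclusion of the pair through an offset of $X$. This one factorization handles the three complexes, homology with any coefficients, and homotopy groups. The same two constructions also shorten the analysis of witness complexes on submanifolds.
\end{abstract}

\noindent\textbf{Keywords:} reconstruction, persistent homology, \v Cech complex, Rips complex, witness complex, weak feature size.

\section{Introduction}

Much of topological data analysis is concerned with learning the topology of a shape $X\subset\R^d$ from a finite sample $L$. When $X$ is not smooth, a single space built on $L$ may carry spurious cycles, and it is better to take two nested spaces and keep the classes of the first that survive in the second. Chazal and Lieutier \cite{CL}, and independently Cohen-Steiner, Edelsbrunner and Harer \cite{CEH}, justified this for unions of balls, assuming only that the sampling error is small compared to the weak feature size $\wfs(X)$.

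Chazal and Oudot \cite{CO} obtained the same guarantee for complexes that can be computed in high dimension. For the Rips complexes $\Rips^\alpha$ of $L$, their theorem says the following. If $\dH(X,L)<\e$ and $2\e\le\alpha\le\frac14(\wfs(X)-\e)$, then the image of $H_k(\Rips^\alpha)\to H_k(\Rips^{4\alpha})$ is isomorphic to $H_k(X^\lambda)$, for every offset $X^\lambda$ with $0<\lambda<\wfs(X)$. They proved it for \v Cech and witness complexes too, and for homotopy groups \cite[Theorems 3.5--3.9]{CO}. This is the main result of their paper, on which their algorithm is based, and it is the result that we reprove.

Their proof has four parts. It imports the theorem on unions of balls. It shows that the nerve theorem is compatible with inclusions, by reworking the proof in \cite[\S4G]{H} with its complexes of spaces. It passes to Rips and witness complexes by comparing ranks, which requires field coefficients. Finally, it treats homotopy groups by a separate argument on loops.

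The second part, now called the persistent nerve lemma, has often been revisited; the history is surveyed by Bauer, Kerber, Roll and Rolle \cite{BKRR}, and de Silva \cite{dS} has recently derived a nerve theorem from a theory of realizations of posets. The most elementary treatment that we know is the one for closed convex covers in \cite[\S3]{BKRR}. It chooses a point in each non-empty intersection, defines a map on the barycentric subdivision of the nerve, constructs an inverse, and compares the two by means of barycentric stars.

These results cover far more than balls of equal radius, and for such balls much less is needed. Let $f$ send a point $\mu$ of the \v Cech complex to its mean in $\R^d$, and let $g$ be the usual map back, given by a partition of unity. The only obstacle is that $\mu$ and $g(f(\mu))$ need not lie in a common simplex. However, their supports always \emph{meet}. Their coordinatewise product, once normalized, is therefore joined to each of them by a segment in the complex. This observation replaces the nerve theorem (Lemma~\ref{lem-nerve}). Since $f$ does not depend on the radius, no compatibility remains to be checked. We then alternate $g$ and $f$ to factor the inclusion of the pair through an offset of $X$ (Theorem~\ref{th-main}), which replaces the other three parts. The proof uses no subdivision, auxiliary space, induction on skeleta or rank count.

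Several ingredients are borrowed. Mean maps and straight-line homotopies were used for metric thickenings by Adamaszek, Adams and Frick \cite{AAF} and by Adams and Mirth \cite{AM}. The inner-product step in Lemma~\ref{lem-nerve} is due to de Silva and Ghrist \cite{dSG}; see also \cite[Lemma 4.1]{AM}. The fact that $f$ is a homotopy equivalence is known: it is stated in \cite[\S2.2]{CC}, which refers to \cite{BKRR}. Multiplying a measure by a bump function to shrink its support is a device found in \cite{AFV}, and our product is the weighted nerve map of McCabe and Perea \cite{MP}, evaluated at the mean of its own weights. Five-term chains go back to \cite{CL,CEH}, and an argument valid for all coefficients and for homotopy groups is given in \cite{BGS} for sets of positive reach. Our contribution is the two-segment proof of Lemma~\ref{lem-nerve} and the short route from it to the full theorem.

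Section~\ref{sec-complexes} defines the complexes and compares them. Section~\ref{sec-compact} proves the theorem, quoting only textbook facts. The remaining two sections are not needed for it. They recover the other conclusions of \cite{CO}, on submanifolds (Section~\ref{sec-smooth}) and on the algorithm (Section~\ref{sec-algo}).

\section{The complexes and how they nest}\label{sec-complexes}

We write $B(x,r)$ for an open Euclidean ball, $\dist_A$ for the distance to a set $A$, and $\dH$ for the Hausdorff distance. Throughout, $X\subset\R^d$ is compact, $L\subset\R^d$ is a finite set of \emph{landmarks}, and both are non-empty. We put
\[
X^s=\{x:\dist_X(x)\le s\},\qquad U^r=\bigcup_{v\in L}B(v,r).
\]
A simplicial complex on $L$ is identified with its realization, namely the set of probability vectors $\mu=(\mu_v)_{v\in L}$ whose support is a simplex. In particular, if $\mu$ is in the complex and $\supp\nu\subseteq\supp\mu$, then the segment $[\mu,\nu]$ is in the complex.

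\paragraph{\v Cech and Rips complexes.}
A non-empty set $\sigma\subseteq L$ is a simplex of the \v Cech complex $\C^r$ if it lies in some ball $B(x,r)$. It is a simplex of the Rips complex $\Rips^\alpha$ if its diameter is at most $\alpha$.

\begin{lemma}\label{lem-rips}
For $\alpha>0$ we have $\C^{\alpha/2}\subseteq\Rips^\alpha\subseteq\C^\alpha$.
\end{lemma}
\begin{proof}
The first inclusion is the triangle inequality. For the second, the centroid of a simplex of $\Rips^\alpha$ with $n$ vertices is within $\frac{n-1}{n}\alpha<\alpha$ of each of them.
\end{proof}

\paragraph{Witness complex.}
Let $L\subseteq W\subseteq\R^d$, and let $\dist_k(w)$ be the distance from $w$ to its $(k+1)$th nearest landmark. A point $w\in W$ \emph{$\alpha$-witnesses} a $k$-simplex if all its vertices are within $\dist_k(w)+\alpha$ of $w$. The complex $\C_W^\alpha$ consists of the simplices all of whose faces are $\alpha$-witnessed. Since $\dist_k\ge\dist_L$,
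\begin{equation}\label{eq-wit}
\text{if } w\in W \text{ and } \|w-v\|\le\dist_L(w)+\alpha \text{ for all } v\in\sigma, \text{ then } \sigma\in\C_W^\alpha .
\end{equation}
The next lemma is a variant of \cite[Corollary 2.3]{CO}.

\begin{lemma}\label{lem-wit}
Let $\dH(X,W)\le\delta$, $\dH(W,L)\le\e$ and $\theta=\e+\delta$. If every path component of $X$ has diameter greater than $2\theta$, then $\Rips^\alpha\subseteq\C_W^\alpha\subseteq\Rips^{2\alpha+6\theta}$ for all $\alpha\ge0$.
\end{lemma}
\begin{proof}
For the first inclusion, apply \eqref{eq-wit} with $w$ a vertex of $\sigma$. An edge witnessed by $w$ has length at most $2\dist_1(w)+2\alpha$, so the second inclusion will follow from $\dist_1(w)\le3\theta$.

Let $p$ be a landmark nearest to $w$. The closed ball of radius $\theta$ about $p$ meets a path component of $X$ but cannot contain it. So there are points $y\in X$ with $\|y-p\|$ greater than $\theta$ and arbitrarily close to $\theta$. Such a point has a landmark $q$ within distance $\theta$. Then $q\ne p$ and $\|w-q\|\le\e+\|p-y\|+\theta$. Hence $\dist_1(w)\le\e+2\theta\le3\theta$.
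\end{proof}

\section{Structure of filtrations over a compact set}\label{sec-compact}

Let $\Gamma(x)$ be the set of points of $X$ nearest to $x$. A point $x\notin X$ is \emph{critical} if it lies in the convex hull of $\Gamma(x)$. The \emph{weak feature size} $\wfs(X)$ is the infimum of $\dist_X$ over the critical points. It enters only through the following weak form of the classical Isotopy Lemma \cite{G}, which earlier proofs quote. For completeness we include the standard pseudo-gradient argument, with discrete steps in place of a flow.

\begin{lemma}\label{lem-offsets}
If $0<s\le t<\wfs(X)$, then $X^s\hookrightarrow X^t$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Let $S=\{s\le\dist_X\le t\}$. Each $x\in S$ is strictly separated from $\Gamma(x)$ by a hyperplane, so some vector $u_x$ satisfies $\langle u_x,p-x\rangle>1$ for all $p\in\Gamma(x)$. As $X$ is compact and limits of nearest points are nearest points, $u_x$ also works for all points near $x$. A partition of unity thus gives a continuous $u:S\to\R^d$ with $\langle u(x),p-x\rangle\ge1$ whenever $p\in\Gamma(x)$. Choose $\tau_0>0$ with $\tau_0\|u\|^2\le1$ on $S$. For $x\in S$, $p\in\Gamma(x)$ and $0\le\tau\le\tau_0$,
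\[
\dist_X(x+\tau u(x))^2\le\|x-p+\tau u(x)\|^2\le\dist_X(x)^2-\tau .
\]
Define $\phi(x)=x$ on $X^s$, and $\phi(x)=x+\min\{\tau_0,\dist_X(x)^2-s^2\}\,u(x)$ on $S$. This map is continuous, is homotopic to the identity along segments in $X^t$, and satisfies $\dist_X(\phi(x))^2\le\max\{s^2,\dist_X(x)^2-\tau_0\}$. Some iterate of $\phi$ is therefore a retraction of $X^t$ onto $X^s$ that is homotopic to the identity.
\end{proof}

\subsection{Homology groups}

Coefficients are taken in any abelian group.

\subsubsection{The \v Cech filtration}

For a non-zero vector $z=(z_v)_{v\in L}$ with non-negative entries, let $\N(z)=z/\sum_v z_v$. For a probability vector $\mu$ and a point $x\in U^r$, define
\[
f(\mu)=\sum_{v\in L}\mu_v\,v,\qquad
g^r(x)=\N\Big(\big(\max\{0,\,r-\|x-v\|\}\big)_{v\in L}\Big).
\]
Both maps are continuous, and $\supp g^r(x)=L\cap B(x,r)$ is a simplex of $\C^r$.

\begin{lemma}\label{lem-nerve}
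For every $r>0$, the map $f$ sends $\C^r$ into $U^r$, and $f:\C^r\to U^r$ and $g^r:U^r\to\C^r$ are homotopy inverses.
\end{lemma}
\begin{proof}
Suppose that $\supp\mu\subset B(x,r)$, and let $y=f(\mu)$. Since $\sum_v\mu_v\langle v-y,x-y\rangle=0$, some $v\in\supp\mu$ has $\langle v-y,x-y\rangle\le0$. For this vertex, $\|v-y\|\le\|v-x\|<r$. Thus
\begin{equation}\label{eq-ball}
B(v,r)\text{ contains both } x \text{ and } f(\mu),\text{ for some } v\in\supp\mu .
\end{equation}
In particular $f(\C^r)\subseteq U^r$. Taking $\mu=g^r(x)$ in \eqref{eq-ball}, we see that the segment from $x$ to $f(g^r(x))$ lies in $U^r$. So $f\circ g^r$ is homotopic to the identity.

Now let $\mu\in\C^r$ and $\nu=g^r(f(\mu))$. By \eqref{eq-ball}, the supports of $\mu$ and $\nu$ meet. Hence
\[
h(\mu)=\N\big((\mu_v\nu_v)_{v\in L}\big)
\]
is defined and depends continuously on $\mu$. Its support is $\supp\mu\cap\supp\nu$, so the segments $[\mu,h(\mu)]$ and $[h(\mu),\nu]$ lie in $\C^r$. They give homotopies $\mathrm{id}\simeq h\simeq g^r\circ f$.
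\end{proof}

\subsubsection{Pairs squeezed between \v Cech complexes}

\begin{theorem}\label{th-main}
Let $\eta=\dH(X,L)$, and let $K,K'$ be complexes on $L$ such that
\[
\C^a\subseteq K\subseteq\C^b,\qquad \C^c\subseteq K'\subseteq\C^e,
\]
where $\eta<a\le b$ and $b+2\eta<c\le e<\wfs(X)-\eta$. Let $j:K\hookrightarrow K'$ be the inclusion. Then the image of $j_*:H_k(K)\to H_k(K')$ is isomorphic to $H_k(X^\lambda)$, for all $k\ge0$ and all $\lambda\in(0,\wfs(X))$.
\end{theorem}
\begin{proof}
Fix $s\in(0,a-\eta)$. The triangle inequality gives
\[
X^s\subseteq U^a\subseteq U^b\subseteq X^{b+\eta}\subseteq U^c\subseteq U^e\subseteq X^{e+\eta}.
\]
By Lemma~\ref{lem-nerve}, we therefore have maps
\begin{equation}\label{eq-chain}
X^s\xrightarrow{\ g^a\ }K\xrightarrow{\ f\ }X^{b+\eta}\xrightarrow{\ g^c\ }K'\xrightarrow{\ f\ }X^{e+\eta},
\end{equation}
and the composite of any two consecutive ones is homotopic to the inclusion. Indeed, the three homotopies supplied by the lemma take place in $U^a\subseteq X^{b+\eta}$, in $\C^c\subseteq K'$, and in $U^c\subseteq X^{e+\eta}$.

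By Lemma~\ref{lem-offsets}, $f\circ g^a$ and $f\circ g^c$ are homotopy equivalences. So $f_*:H_k(K)\to H_k(X^{b+\eta})$ is surjective, and $g^c_*:H_k(X^{b+\eta})\to H_k(K')$ is injective. The image of $j_*=g^c_*\circ f_*$ is thus isomorphic to $H_k(X^{b+\eta})$, and hence to $H_k(X^\lambda)$.
\end{proof}

Substituting numbers gives Theorems 3.5, 3.6 and 3.7 of \cite{CO}.

\begin{corollary}\label{cor-main}
The conclusion of Theorem~\ref{th-main} holds for each of the following pairs.
\begin{enumerate}
\item[(i)] $\C^\alpha\hookrightarrow\C^{\alpha'}$, if $\dH(X,L)<\e<\frac14\wfs(X)$, $\alpha,\alpha'\in[\e,\wfs(X)-\e]$ and $\alpha'-\alpha\ge2\e$.
\item[(ii)] $\Rips^\alpha\hookrightarrow\Rips^{4\alpha}$, if $\dH(X,L)<\e<\frac19\wfs(X)$ and $2\e\le\alpha\le\frac14(\wfs(X)-\e)$.
\item[(iii)] $\C_W^\alpha\hookrightarrow\C_W^{36\alpha}$, if $L\subseteq W$, $\dH(X,W)\le\delta$, $\dH(W,L)\le\e$, $\delta\le\e<\frac1{1153}\wfs(X)$, every path component of $X$ has diameter greater than $8\e$, and $4\e\le\alpha\le\frac1{288}(\wfs(X)-\e)$.
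\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $(a,b,c,e)=(\alpha,\alpha,\alpha',\alpha')$. For (ii), use Lemma~\ref{lem-rips} and take $(\frac\alpha2,\alpha,2\alpha,4\alpha)$. In both cases the required inequalities follow from $\eta<\e$.

In (iii), we have $\eta\le\e+\delta\le\frac\alpha2$. As $L$ is finite, $\Rips^\alpha=\Rips^{2a}$ for some $a\in(\frac\alpha2,\alpha]$. Lemmas~\ref{lem-rips} and~\ref{lem-wit} then give $\C^a\subseteq\C_W^\alpha\subseteq\C^{5\alpha}$ and $\C^{18\alpha}\subseteq\C_W^{36\alpha}\subseteq\C^{75\alpha}$. Take $(a,5\alpha,18\alpha,75\alpha)$.
\end{proof}

\subsection{Homotopy groups}

Since \eqref{eq-chain} is a diagram of spaces, only base points need attention. The next statement contains Theorems 3.8 and 3.9 of \cite{CO} and the homotopy part of their Theorem 3.5. For $k=0$, isomorphisms are bijections of pointed sets.

\begin{theorem}
Assume the hypotheses of Theorem~\ref{th-main}, for instance one of the cases of Corollary~\ref{cor-main}. Let $x_0\in X$, and let $v_0$ be a landmark nearest to $x_0$. Then the image of $j_*:\pi_k(K,v_0)\to\pi_k(K',v_0)$ is isomorphic to $\pi_k(X^\lambda,x_0)$, for all $k\ge0$ and $\lambda\in(0,\wfs(X))$.
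\end{theorem}
\begin{proof}
Base the spaces in \eqref{eq-chain} at the successive images of $x_0$. A homotopy equivalence induces isomorphisms on $\pi_k$ at every base point. So, as before, the second map is surjective on $\pi_k$, the third is injective, and the image of $(g^c\circ f)_*$ is isomorphic to $\pi_k(X^\lambda,x_0)$. Since $j\simeq g^c\circ f$, the map $j_*$ differs from $(g^c\circ f)_*$ by a change of base point in $K'$, which is an isomorphism. Finally, $v_0\in\supp g^a(x_0)$, so the base point of $K$ can be moved to $v_0$ along a segment of $K$.
\end{proof}

\section{Witness complexes on submanifolds}\label{sec-smooth}

In this section, $X$ is a closed smooth submanifold of $\R^d$ of positive dimension, with reach $\rho$. The nearest-point projection $p_X$ is then defined and continuous on the tube $T=\{\dist_X<\rho\}$ \cite[Theorem 4.8]{F}. A subset of $A$ is a \emph{$\delta$-sample} of $A$ if every point of $A$ is within $\delta$ of one of its points. A set is \emph{$\e$-sparse} if its points are at least $\e$ apart. Let $W$ be a $\delta$-sample of $X$, let $L$ be an $\e$-sample of $W$, and put $\theta=\e+\delta>0$.

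Weights $\omega:L\to[0,\infty)$ have \emph{relative amplitude at most $\bw$} if $\omega(v)\le\bw\|v-p\|$ for all distinct $v,p\in L$. The weighted restricted Delaunay complex $\D_\omega$ is the nerve of the cells
\[
V_v=\{x\in X:\ \|x-v\|^2-\omega(v)^2\le\|x-p\|^2-\omega(p)^2\text{ for all }p\in L\}.
\]

\begin{theorem}\label{th-smooth}
Let $\omega$ have relative amplitude at most $\bw\le\frac12$, and suppose that
\[
\frac{2(\delta+\bw^2\e)}{1-\bw^2}\le\alpha<\frac\rho2-3\theta .
\]
Then $\D_\omega\subseteq\C_W^\alpha$, and the identity of $X$ is homotopic to a composite $X\to\D_\omega\hookrightarrow\C_W^\alpha\to X$.
\end{theorem}

With zero weights, the homology of $X$ is a direct summand of that of $\C_W^\alpha$ from $\alpha=2\delta$ on, throughout the stated range. The discussion after \cite[Theorem 4.1]{CO} argues against any threshold that depends on $\delta$ alone, but the theorem provides one. The complex may of course have further homology.

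\subsection{Proof of Theorem \ref{th-smooth}}

The inclusion is proved by the computation of \cite[Lemma 4.3]{CO}. For $x\in V_v$ and $p\in L\setminus\{v\}$,
\[
\|x-v\|^2-\|x-p\|^2\le\omega(v)^2\le\bw^2\big(\|x-v\|+\|x-p\|\big)^2 .
\]
Dividing by $\|x-v\|+\|x-p\|$ shows that
\begin{equation}\label{eq-cell}
\|x-v\|\le\kappa\,\dist_L(x)\quad\text{for } x\in V_v,\qquad\text{where }\kappa=\tfrac{1+\bw^2}{1-\bw^2}\le\tfrac53 .
\end{equation}
Let $x$ lie in the cells of all the vertices $v$ of a simplex $\sigma$, and let $w\in W$ be within $\delta$ of $x$. Then
\[
\|w-v\|\le\delta+\kappa(\dist_L(w)+\delta)\le\dist_L(w)+(\kappa+1)\delta+(\kappa-1)\e\le\dist_L(w)+\alpha ,
\]
so $\sigma\in\C_W^\alpha$ by \eqref{eq-wit}.

Every component of $X$ has diameter at least $\rho>2\theta$. Otherwise $p_X$ would retract its convex hull onto it, whereas a closed manifold of positive dimension is not contractible. By Lemma~\ref{lem-wit}, the simplices of $\C_W^\alpha$ have diameter at most $2\alpha+6\theta<\rho$. So $f(\C_W^\alpha)\subseteq T$, and $p_X\circ f$ maps $\C_W^\alpha$ to $X$.

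The cells $V_v$ are compact and cover $X$, and $v\in V_v$. For small $r\in(0,\theta)$, their open $r$-neighborhoods in $X$ still have nerve $\D_\omega$. Hence
\[
\gamma(x)=\N\Big(\big(\max\{0,\,r-\dist_{V_v}(x)\}\big)_{v\in L}\Big)
\]
defines a map $X\to\D_\omega$. By \eqref{eq-cell}, $\supp\gamma(x)$ lies within $r+\kappa\theta<\rho$ of $x$. The segment from $x$ to $f(\gamma(x))$ therefore lies in $T$, and projecting it to $X$ gives $\mathrm{id}\simeq p_X\circ f\circ\gamma$. \qed

\subsection{A subcomplex homeomorphic to the manifold}

Theorem 4.1 of \cite{CO} asks in addition for a subcomplex homeomorphic to $X$. For this we quote, as \cite{CO} does, a theorem of Cheng, Dey and Ramos \cite[Lemmas 13, 14, 18]{CDR}. For fixed $d$, there are $\varrho>0$ and a continuous non-decreasing function $\Omega:[0,\varrho)\to[0,\frac12)$ with the following property: every $\e$-sparse $2\e$-sample of $X$ with $\e<\varrho\rho$ admits weights of relative amplitude at most $\Omega(\e/\rho)$ for which $\D_\omega$ is homeomorphic to $X$.

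\begin{corollary}
Let $0<\delta\le\e<\varrho\rho$, let $L$ be $\e$-sparse, and let $\frac83\big(\delta+\Omega(\e/\rho)^2\e\big)\le\alpha<\frac\rho2-3\theta$. Then $\C_W^\alpha$ has a subcomplex homeomorphic to $X$ whose inclusion is injective on homology with field coefficients.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th-smooth} to the weights just quoted. The composite $H_k(\D_\omega)\to H_k(\C_W^\alpha)\to H_k(X)$ is a surjection between vector spaces of the same finite dimension, so it is injective.
\end{proof}

This range of $\alpha$ contains the one in \cite{CO}, which ends at $\frac\rho2-(3+\frac{\sqrt2}2)\theta$. Unlike the original proof, ours needs neither Dugundji's extension theorem nor any control on the homeomorphism.

\section{Consequences for the reconstruction algorithm}\label{sec-algo}

The algorithm of \cite{CO} receives a set $W$ of $n$ points and their pairwise distances. At each iteration it adds to $L$ a point of $W$ farthest from $L$, sets $\e=\max_{w\in W}\dist_L(w)$, and computes the persistent homology of $\Rips^{4\e}\hookrightarrow\Rips^{16\e}$ over a field. The following statement contains Theorems 5.1 and 5.5 of \cite{CO}. The packing argument is theirs.

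\begin{theorem}
Let $W$ be a $\delta$-sample of a compact set $X\subset\R^d$. At every iteration with $\delta<\e<\frac1{18}\wfs(X)$, the computed groups are isomorphic to $H_k(X^\lambda)$ for all $\lambda\in(0,\wfs(X))$. The algorithm can be run in time $O(8^{33^d}n^4)$, and in time $O(8^{35^m}n^4)$ if $X$ is a closed smooth submanifold of dimension $m\ge1$ and $\delta$ is small enough.
\end{theorem}
\begin{proof}
Since $\dH(X,L)<2\e$, the first claim is Corollary~\ref{cor-main}(ii), with $2\e$ in place of $\e$ and $\alpha=4\e$.

Suppose that each landmark has at most $q$ landmarks within distance $16\e$, itself included. Then $\Rips^{16\e}$ has at most $2^qn$ simplices, which are found by testing the subsets of these neighborhoods. The persistence algorithm is cubic in the number of simplices \cite{ZC}, so the iteration costs $O(8^qn^3)$. Farthest-point insertion keeps $L$ $\e$-sparse, so a comparison of volumes gives $q\le33^d$.

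On a submanifold of reach $\rho$, a point $u\in X$ is within $\|u-v\|^2/(2\rho)$ of the affine tangent space at $v\in X$ \cite[Theorem 4.18]{F}. When $\e\le2^{-13}\rho$, projection to that space moves the neighbors of $v$ by at most $\e/64$, and leaves them at least $\frac{31}{32}\e$ apart. Comparing $m$-dimensional volumes gives $q\le(1+\frac{1024}{31})^m\le35^m$. When $\e>2^{-13}\rho$, the size of $L$ is bounded in terms of $X$ alone. These iterations cost at most $c_Xn^2$ in total, for a constant $c_X$. This is less than $n^4$ for small $\delta$, since $n\to\infty$ as $\delta\to0$.
\end{proof}

\section{Conclusion}

The theorem of Chazal and Oudot follows from the fact that small offsets of $X$ are homotopy equivalent, together with one geometric observation: a convex combination of points of a ball of radius $r$ is at distance less than $r$ from one of those points. The observation provides all the other homotopies, by explicit formulas. It is Euclidean, and it does not replace the general nerve theorems for arbitrary good covers. It would be interesting to know for which other metric spaces a notion of mean allows an equally short argument.

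\end{document}
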